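\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\un}{\operatorname{un}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}

\title{Products of involutions in symplectic groups over arithmetic rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

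\begin{document}
\maketitle

\begin{abstract}
Let $R$ be the ring of $S$-integers of a global field. We prove that there is an absolute constant $r$ with the following property: an element of $\Sp_n(R)$ is the product of four involutions as soon as, modulo every maximal ideal, its eigenspaces have codimension at least $r$. It follows that every element of $\Sp_n(R)$ is the product of five involutions if $n\geq 8r$.

In characteristic other than $2$, we also prove that four involutions do not suffice, whatever the value of $n$. The obstruction comes from Hilbert's reciprocity law. In particular, the involution width of $\Sp_n(\Z)$ is exactly five for all large even $n$.
\end{abstract}

\section{Introduction}

\subsection{The problem}

By an involution of a group we mean an element $x$ such that $x^2=1$. A product of $k$ involutions is said to be \textbf{$k$-reflectional}, and the \textbf{involution width} of the group is the least $k$ for which all its elements are $k$-reflectional. In the notation $\Sp_n$, the even integer $n$ is the size of the matrices.

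Over a field, every matrix with determinant $\pm1$ is $4$-reflectional in the general linear group \cite{GHR}. Symplectic groups have involution width at most $2$ over fields of characteristic $2$ \cite{Gow}, and are much harder to handle over the other fields. After work of de la Cruz \cite{dlC}, Awa and de la Cruz \cite{Awa} and Ellers and Villa \cite{EV}, de Seguins Pazzis \cite{dSP1,dSP2} obtained bounds for all fields $\F$ of characteristic other than $2$ and all $n\geq4$. The width of $\Sp_n(\F)$ is at most $5$, and it equals $4$ when $n$ is a multiple of $4$, except for $\Sp_4(\F_3)$. Those articles raise the question of whether the fifth involution is really needed in general.

Here we study the problem for the Siegel modular group $\Sp_n(\Z)$ and its relatives. An \textbf{arithmetic ring} is the ring $R$ of all elements of a global field $\K$ that are integral outside a finite nonempty set $S$ of places, where $S$ contains the archimedean places. Examples are $\Z$, $\Z[1/p]$, the ring of integers of any number field, and $\F_q[t]$.

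For general linear groups over rings, Arlinghaus, Vaserstein and You \cite{AVY} showed that five involutions suffice for matrices with determinant $\pm 1$ under the first stable range condition. They also showed that the number of involutions needed is bounded over an arithmetic ring (in size at least $3$) and unbounded over $\mathbb{C}[t]$. Thus arithmetic must play a part in any bound. For $\Sp_n(R)$, the finiteness of the width in large rank follows from bounded elementary generation \cite{CK,Tavgen,KPV}, but we know of no earlier determination of its value. The methods of \cite{dSP1,dSP2} rest on Wall's classification of conjugacy classes, which is not available over $R$.

\subsection{Main results, and structure of the article}

\begin{theo}[Main theorem]\label{theo:main}
There is an integer $n_0$ such that the following holds for every arithmetic ring $R$ and every even integer $n\geq2$.
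\begin{enumerate}[(a)]
\item If $n\geq n_0$, then every element of $\Sp_n(R)$ is $5$-reflectional.
\item If the characteristic of $R$ is not $2$, then some element of $\Sp_n(R)$ is not $4$-reflectional.
\end{enumerate}
Hence, in characteristic other than $2$, the involution width of $\Sp_n(R)$ equals $5$ for all $n\geq n_0$.
\end{theo}

Point (b) includes the multiples of $4$, in contrast with the situation over fields. For $R=\Z$ and $n\geq12$ we will give explicit matrices that are $4$-reflectional over $\Q$ and over every $\Z_p$, but not over $\Z$.

Point (a) will be derived from a more precise result. The \textbf{support} of a square matrix $B$ over a field $\F$ is the least rank of $B-\lambda I$ for $\lambda\in\F$. A square matrix over $R$ is called \textbf{$r$-spread} when its reduction modulo every maximal ideal has support at least $r$.

\begin{theo}\label{theo:four}
There is an integer $r$ such that, for every arithmetic ring $R$ and every $n$, all the $r$-spread elements of $\Sp_n(R)$ are $4$-reflectional.
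\end{theo}

Since $r$ does not depend on $n$, the fifth involution is needed only for elements that are within bounded rank of a scalar modulo some prime. Our constants $r$ and $n_0=8r$ are large, and they depend on a constant from \cite{KPV} that is not explicit. We do not determine the width for small $n$, and in characteristic $2$ we only obtain the upper bound.

Several of our tools have well-known ancestors. Factoring a matrix by prescribing a corner goes back to Sourour \cite{Sourour}, and it was used by Nielsen for products of conjugacy classes in symplectic groups over fields (see the account in \cite{LWZ}). The use of spare dimensions to absorb a bounded number of elementary factors is inspired by Dennis and Vaserstein \cite{DV}, and Lemma \ref{lemma:onevector} is close to the work of Laffey and Reams \cite{LR}. The quadratic form behind point (b) is a value of Meyer's cocycle \cite{Meyer}. Reciprocity obstructions for equations in $\SL_2$ appear in \cite{GMS}.

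The article is organized as follows.
\begin{itemize}
\item Section \ref{section:review} reviews symplectic spaces over Dedekind domains and puts bounded generation in the form that we need.
\item Section \ref{section:pivot} introduces the \emph{pivot technique}. It lowers the dimension by means of Schur complements, and it yields four involutions if the process ends with an identity map.
\item In Section \ref{section:finding} we show that every transformation can be reduced to one of bounded dimension. We also construct \emph{switches}, which allow one to correct the outcome of the reduction afterwards.
\item Theorem \ref{theo:four} and point (a) are proved in Section \ref{section:upper}, and point (b) in Section \ref{section:lower}.
\end{itemize}

\section{A review of symplectic spaces over Dedekind domains}\label{section:review}

In this section and the next one, $R$ is a Dedekind domain or a field, and $\K$ is its field of fractions.

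\subsection{Frames}

A \textbf{symplectic space} is a finitely generated projective $R$-module $V$ with an alternating form $s$ that induces an isomorphism from $V$ to its dual. A submodule $W$ is \textbf{regular} when $s$ makes it a symplectic space, and then $V=W\oplus W^\bot$. For symplectic transformations, we write $u\simeq u'$ when they are conjugate through an isometry, and $u\perp u'$ for their orthogonal direct sum.

We treat a $k$-tuple $x$ of vectors as a row, so that $xA$ makes sense for any matrix $A$ with $k$ rows. For tuples $x$ and $y$ we set $s(x,y):=(s(x_i,y_j))_{i,j}$. Thus
$$s(xA,yB)=A^Ts(x,y)B\quad\text{and}\quad s(y,x)=-s(x,y)^T.$$
The tuple $x$ is \textbf{singular} if $s(x,x)=0$. It is \textbf{unimodular} if it is linearly independent modulo every maximal ideal, i.e.\ if $v\mapsto s(x,v)$ maps $V$ onto $R^k$. A \textbf{frame} of size $k$ is a pair $(e,f)$ of singular $k$-tuples such that $s(e,f)=I_k$. We always denote by $E$ and $F$ the spans of $e$ and $f$, and similarly with indices.

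\begin{lemma}\label{lemma:regular}
Every symplectic space $V$ is spanned by a frame. If $2k\leq\rk V$, then every submodule of rank at most $k$ is included in a regular submodule of rank $2k$.
\end{lemma}

\begin{proof}
Let $v\in V$ be nonzero. Then $J:=\K v\cap V$ is a direct summand of rank $1$, so the map $V\to J^\star$ induced by $s$ is surjective. If $J'$ is the range of a section of this map, then $H:=J\oplus J'$ is regular. Moreover $H\simeq J\oplus J^\star$ is free, so it is spanned by a frame of size $1$. Both statements follow by induction. For the second one, take $v$ in the given submodule (if it is nonzero) and project that submodule onto $H^\bot$.
\end{proof}

\subsection{Symplectic extensions}

For $A\in\GL_k(R)$, set $A^\sharp:=(A^T)^{-1}$. Given a frame $(e,f)$ of size $k$, we denote by $\ext(A)$ the symplectic transformation $e\mapsto eA$, $f\mapsto fA^\sharp$ of $E\oplus F$. For a monic polynomial $p$ with $p(0)=1$, we set $p^\sharp:=t^{\deg p}p(t^{-1})$. The next two lemmas adapt to rings some facts that are standard over fields (see \cite{dSP2}).

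\begin{lemma}\label{lemma:double}
For every invertible matrix $A$, the transformation $\ext(A\oplus A^T)$ is $2$-reflectional.
\end{lemma}

\begin{proof}
Using the frame $(f,-e)$, we see that $\ext(A^T)\simeq\ext(A^{-1})$. Hence $\ext(A\oplus A^T)\simeq w\perp w^{-1}$, where $w:=\ext(A)$. The latter is the product of the symplectic involutions $(x,y)\mapsto(wy,w^{-1}x)$ and $(x,y)\mapsto(y,x)$.
\end{proof}

\begin{lemma}\label{lemma:split}
Let $z\in\Sp(V)$, and let $(e,f)$ be a frame such that $ze=eA$ for some invertible matrix $A$. Denote by $z'$ the transformation of $E^\bot/E$ induced by $z$. Assume that $p(A)=0$ and $q(z')=0$, where $p$ is monic, $p(0)=1$, and $p,p^\sharp,q$ are pairwise comaximal in $R[t]$. Then $z\simeq\ext(A)\perp z'$.
\end{lemma}

\begin{proof}
The successive quotients of $0\subset E\subset E^\bot\subset V$ are annihilated by $p(z)$, $q(z)$ and $p^\sharp(z)$, respectively. Hence $V=E\oplus W\oplus F'$, where the summands are the kernels of these three maps and $E\oplus W=E^\bot$. The adjoint of $p^\sharp(z)$ is $z^{-\deg p}p(z)$, which is bijective on $W\oplus F'$. Therefore $F'$ is orthogonal to $W\oplus F'$. It follows that $z$ acts as $\ext(A)$ on $E\oplus F'$, and that it is isometric to $z'$ on the orthogonal complement $W$.
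\end{proof}

\subsection{Shears and bounded generation}

Let $k$ be even, and let $\Omega:=\begin{bmatrix}0&I\\I&0\end{bmatrix}$ be of size $k$. For a singular $k$-tuple $Y$, the map
$$\sigma_Y:v\longmapsto v+Y\,\Omega\,s(Y,v)$$
is symplectic, and we call it a \textbf{$k$-shear}. If $Y=(y,z)$ is cut in two halves, then $\sigma_Y(v)=v+y\,s(z,v)+z\,s(y,v)$. Inverses and conjugates of $k$-shears are $k$-shears. By adding zero vectors, a $k$-shear is also an $l$-shear for every even $l\geq k$.

\begin{prop}\label{prop:shears}
There is an integer $N$ such that, for every arithmetic ring $R$ and every $m\geq2$, each element of $\Sp_{2m}(R)$ is the product of $N$ transformations that are $2m$-shears.
\end{prop}

\begin{proof}
We use two known results. By theorem A of \cite{KPV}, the number of root unipotents that are needed to write an element of $\SL_3(R)$ or $\Sp_4(R)$ is bounded independently of $R$, and the root unipotents generate $\Sp_{2m}(R)$. Next, Tavgen's rank reduction theorem, in the form stated in section 3.1 of \cite{KPV}, says the following. If the simple roots are covered by subsystems whose elementary groups have factorizations $U^+U^-U^+\cdots$ of length $L$, then the whole elementary group has such a factorization of length $L$. Here $U^\pm$ is generated by the positive (or negative) root unipotents. The simple roots of $C_m$ are covered by subsystems of types $A_2$ and $C_2$. Hence $\Sp_{2m}(R)$ has such a factorization, with $L$ independent of $m$ and $R$.

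As $U^-$ is conjugate to $U^+$, it suffices to write each element of $U^+$ as a product of $11$ shears. Such an element reads $\un(G)\ext(B)$, where $B$ is upper unitriangular, $G$ is symmetric, and $\un(G):v\mapsto v+eG\,s(e,v)$ for the standard frame $(e,f)$. We use two kinds of $2m$-shears:
\begin{itemize}
\item $\un(A+A^T)$, which corresponds to $Y=(e,eA)$;
\item $\ext(I+Z)$, where the nonzero entries of $Z$ lie in $J\times J^c$ for a set $J$ of indices. It corresponds to $Y=(eZ,-fX)$, where $X$ is the diagonal projector onto $J^c$.
\end{itemize}
For $c\in R^{m-1}$, set
$$B(c):=\Bigl(I+\sum_{i\text{ odd}}c_iE_{i,i+1}\Bigr)\Bigl(I+\sum_{i\text{ even}}c_iE_{i,i+1}\Bigr),$$
where the $E_{i,j}$ are the matrix units. For a suitable $c$, the superdiagonal of $B(c)^{-1}B$ consists of $1$'s. The last basis vector is then cyclic for this matrix, which is therefore similar over $R$ to $B(1,\dots,1)$. Hence $\ext(B)$ is the product of four shears.

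Next, write $G=A+A^T+D_1+D_2+D_3$, where each $D_i$ is diagonal with at most $m/2$ nonzero entries. Let $D=\sum_{j\in J}d_jE_{j,j}$ be one of these matrices, with $|J|\leq m/2$. Choose an injection $\iota:J\to J^c$, and set $Z:=\sum_{j\in J} E_{j,\iota(j)}$ and $D':=\sum_{j\in J} d_jE_{\iota(j),\iota(j)}$. The commutator of $\ext(I+Z)$ and $\un(D')$ is the product of two shears, and it equals $\un(D+ZD'+(ZD')^T)$. Hence $\un(G)$ is the product of three such commutators and of one shear of the first kind, which makes seven shears.
\end{proof}

\section{The pivot technique}\label{section:pivot}

\subsection{Residual transformations}\label{section:residual}

Let $u\in\Sp(V)$, let $(e,f)$ be a frame of size $k$, and set $V':=(E\oplus F)^\bot$. The \textbf{pivot} of $u$ for this frame is the matrix
$$M:=s(ue,f).$$
Assume that $M$ is invertible. Then $(ueM^\sharp,f)$ is a frame, and we define $\ell\in\Sp(V)$ by
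$$\ell e:=ueM^\sharp,\qquad \ell f:=f,\qquad \ell v:=v-f\,s(\ell e,v)\quad\text{for }v\in V'.$$
The transformation $\ell^{-1}u$ maps $e$ to $eM^T$, so it induces a symplectic transformation $u'$ of $E^\bot/E\simeq V'$. We call $u'$ the \textbf{residual transformation}. For $v\in V'$ we have $u(v+E)=\ell(u'v+E)$, and the only vector of this set that lies in $F^\bot$ is $\ell u'v$. Hence, for all $v,v'$ in $V'$,
\begin{equation}\label{eq:coset}
u'v=v'\iff u(v+E)\cap(v'+F)\neq\varnothing.
\end{equation}
We write $u\xrightarrow{M}w$ when some frame gives $u$ the invertible pivot $M$ and a residual transformation that is isometric to $w$. We record three consequences of \eqref{eq:coset}.
\begin{enumerate}[(R1)]
\item The residual transformation depends only on $E$ and $F$. By changing their bases, one can replace $M$ with any similar matrix.
\item Let $\sigma\in\Sp(V')$ be extended by the identity on $E\oplus F$. Then $u\sigma$ has pivot $M$ and residual transformation $u'\sigma$.
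\item The maps $u$ and $u'$ agree on $V'\cap u^{-1}V'$, which is a direct summand of $V$ with corank at most $4k$. Hence, if $u$ is $r$-spread then $u'$ is $(r-4k)$-spread.
\end{enumerate}

\begin{lemma}\label{lemma:companion}
If $u\xrightarrow{M}w$ where $M=\begin{bmatrix}C&I_k\\-I_k&0\end{bmatrix}$, then $u\xrightarrow{I_k}u_1\xrightarrow{I_k}w$ for some $u_1$.
\end{lemma}

\begin{proof}
Conjugating by $\begin{bmatrix}I&C-I\\0&I\end{bmatrix}$, we can assume by (R1) that the pivot is $\begin{bmatrix}I&2I-C\\-I&C-I\end{bmatrix}$, for a frame $((e_1,e_2),(f_1,f_2))$. Let $u_1$ be the residual transformation for $(e_1,f_1)$, whose pivot is $I$. As $s(u(e_1+e_2),f_1)=0$, we have $u_1e_2\equiv u(e_1+e_2)$ modulo $F_1$, whence $s(u_1e_2,f_2)=I$. By \eqref{eq:coset}, the residual transformation of $u_1$ for $(e_2,f_2)$ is that of $u$ for the whole frame.
\end{proof}

\subsection{Recognizing $4$-reflectional elements}

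\begin{Def}
Let $p_1,\dots,p_h$ be monic polynomials of $\Z[t]$ with constant coefficient $1$. This list is \textbf{separated} when $t-1,p_1,p_1^\sharp,\dots,p_h,p_h^\sharp$ are pairwise comaximal in $\Z[t]$. For such a polynomial $p$, a matrix is \textbf{$p$-admissible} when it is the product of two matrices of the form $A\oplus A^T$, each with $p(A)=0$ or $p^\sharp(A)=0$.
\end{Def}

Note that the transpose of a $p$-admissible matrix is $p$-admissible.

\begin{prop}\label{prop:recog}
Let $(p_1,\dots,p_h)$ be separated. Assume that
$$u\xrightarrow{M_1}u_1\xrightarrow{M_2}\cdots\xrightarrow{M_h}u_h=\id,$$
where each $M_j$ is $p_j$-admissible. Then $u$ is $4$-reflectional.
\end{prop}

\begin{proof}
We prove by induction on $h$ that $u=xy$, where $x$ and $y$ are $2$-reflectional and annihilated by $(t-1)\prod_jp_jp_j^\sharp$. For $h=0$ we take $x=y=\id$.

Let $h>0$, and use the notation of Section \ref{section:residual} for the first step. By induction $u'=x'y'$, where $x'$ and $y'$ are $2$-reflectional and annihilated by $(t-1)\prod_{j\geq2}p_jp_j^\sharp$. Write $M_1^T=XY$ as in the definition of admissibility, and set
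$$x:=\ell\circ(\ext(X)\perp x')\quad\text{and}\quad y:=x^{-1}u.$$
Then $xf=fX^\sharp$ and $x$ induces $x'$ on $F^\bot/F$. Likewise $ye=eY$ and $y$ induces $y'$ on $E^\bot/E$. By Lemma \ref{lemma:split}, we have $x\simeq\ext(X^\sharp)\perp x'$ and $y\simeq\ext(Y)\perp y'$. Both are annihilated by the required polynomial, and both are $2$-reflectional by Lemma \ref{lemma:double}.
\end{proof}

\subsection{A supply of admissible matrices}

Each step in Proposition \ref{prop:recog} uses up one polynomial, so we need many polynomials of moderate degree. Let $\kappa$ be a positive even integer, and set $D_\nu:=\kappa(2\kappa+1)^{\nu+1}$ for $\nu\geq0$. Starting from $Q_0:=\prod_{d=1}^{2\kappa}(t^d-1)$, we define
$$q_{\nu,j}:=Q_\nu+t^{D_\nu/2+j}\quad(0<|j|\leq\kappa)\qquad\text{and}\qquad Q_{\nu+1}:=Q_\nu\prod_{0<|j|\leq\kappa}q_{\nu,j}.$$
By induction, $Q_\nu$ and $q_{\nu,j}$ are monic of degree $D_\nu$ with constant coefficient $1$, and $Q_\nu^\sharp=Q_\nu$ and $q_{\nu,j}^\sharp=q_{\nu,-j}$. Finally, we set
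$$p_{\nu,j}:=q_{\nu,j}(t^2)\qquad(\nu\geq 0,\ 1\leq j\leq\kappa).$$

\begin{lemma}\label{lemma:separated}
Every finite list of distinct polynomials $p_{\nu,j}$ is separated.
\end{lemma}

\begin{proof}
As $t$ is invertible modulo $Q_\nu$, the polynomial $q_{\nu,j}$ is comaximal with $Q_\nu$. Hence it is comaximal with $t-1$ and with every $q_{\mu,i}$ such that $\mu<\nu$. For $i\neq j$, the ideal $(q_{\nu,i},q_{\nu,j})$ contains the product of $t^{|i-j|}-1$ with a power of $t$. As $t$ is invertible modulo this ideal, it contains $t^{|i-j|}-1$, hence $Q_\nu$, hence $1$. It remains to substitute $t^2$ for $t$.
\end{proof}

\begin{lemma}\label{lemma:twist}
Let $\lambda\in R$, and let $k$ be a positive multiple of $8D_\nu$. Then some $p_{\nu,j}$-admissible $k\times k$ matrix is congruent to $\lambda I_k$ modulo $\lambda^2-1$. In particular, $I_k$ is $p_{\nu,j}$-admissible.
\end{lemma}

\begin{proof}
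The matrix $\theta:=\begin{bmatrix}\lambda&\lambda^2-1\\1-\lambda^2&\lambda(2-\lambda^2)\end{bmatrix}$ has determinant $1$, and both $\theta$ and $\theta^{-1}$ are congruent to $\lambda I_2$ modulo $\lambda^2-1$. Let $C_0$ be a direct sum of companion matrices of $q_{\nu,j}$, of total size $k/8$. The matrices $C:=C_0\otimes I_2$ and $\Theta:=I_{k/8}\otimes\theta$ commute, so
$$A:=\begin{bmatrix}0&C\\I&0\end{bmatrix}\quad\text{and}\quad A_1:=\begin{bmatrix}0&C\Theta^{-1}\\\Theta&0\end{bmatrix}$$
both have square $C\oplus C$. Hence they are annihilated by $p_{\nu,j}$. Since $A_1\equiv\lambda A$, the matrix $(A_1\oplus A_1^T)(A\oplus A^T)^{-1}$ is suitable. For the last statement, take $\lambda=1$.
\end{proof}

\section{Finding good frames}\label{section:finding}

From now on, $R$ is an arithmetic ring. It has infinitely many maximal ideals, which we call primes, and its residue fields are finite.

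\subsection{Vectors in general position}

\begin{lemma}\label{lemma:general}
Let $B$ be an endomorphism of a symplectic space $V$, let $x$ be a unimodular $l$-tuple, let $y_0\in V$, and let $\fa$ be a nonzero ideal. Assume that $B$ has support at least $2l+6$ modulo every prime that does not divide $\fa$. Then there exists $y\in y_0+\fa V$ such that $s(x,y)=s(x,y_0)$ and $(x,y,By)$ is linearly independent modulo every such prime.
\end{lemma}

\begin{proof}
Let $\fp$ be a prime that does not divide $\fa$, and set $q:=|R/\fp|$. Say that $y\in V/\fp V$ is good if $(x,y,By)$ is independent. A vector $y$ that is not good satisfies $\alpha y+\beta By\in\operatorname{span}(x)$ for one of the $q+1$ points $[\alpha:\beta]$ of the projective line. Each of these conditions defines a subspace of codimension at least $l+6$. Since $(q+1)q^{-2}<1$, every affine subspace of codimension at most $l+4$ contains a good vector.

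We apply this to one such prime. After adding an element of $\fa\,x^\bot$ to $y_0$, we can thus assume that $(x,y_0,By_0)$ is independent over $\K$. Choose linear forms $\varphi_1,\varphi_2:V\to R$ that vanish on $x$ and satisfy
$$d:=\varphi_1(y_0)\varphi_2(By_0)-\varphi_2(y_0)\varphi_1(By_0)\neq0.$$
Let $Z$ be the intersection of $x^\bot$ with the kernels of $\varphi_1,\varphi_2,\varphi_1B,\varphi_2B$. It is a direct summand of corank at most $l+4$. Every vector of $y_0+Z$ is good modulo all the primes that do not contain $d$. Only finitely many primes contain $d$. By the first paragraph and the Chinese remainder theorem, some vector of $y_0+\fa Z$ is good modulo all those among them that do not divide $\fa$.
\end{proof}

The \textbf{level} of an endomorphism $B$ of a nonzero free module is the smallest ideal modulo which $B$ is scalar. It is generated by the off-diagonal entries and the differences of diagonal entries of any matrix of $B$.

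\begin{lemma}\label{lemma:onevector}
Let $B$ be an endomorphism of a symplectic space $V$ of rank at least $12$, such that $\rk(B-\mu)\geq6$ for all $\mu\in R$. Let $\fd$ be its level, and let $\lambda\in R$ satisfy $B\equiv\lambda$ modulo $\fd$. Then, for some $y\in V$, the map
$$v\longmapsto\bigl(s(y,v),\,s((B-\lambda)y,v)\bigr)$$
has range $R\times\fd$.
\end{lemma}

\begin{proof}
An eigenvalue of $B$ that lies outside $R$ lies outside $\K$, so its eigenspace has dimension at most $\frac12\rk V$. Hence the $6\times6$ minors of $B-t$ have no common root in an algebraic closure of $\K$, and the ideal that they generate in $R[t]$ contains a nonzero constant $a$. So $B$ has support at least $6$ modulo every prime that does not contain $a$.

Set $\fa:=a\fd$, which is nonzero. For each prime $\fp$ that divides $\fa$, write $B-\lambda=d_\fp B_\fp$ over the localization at $\fp$, where $d_\fp$ is a local generator of $\fd$. By the definition of the level, $B_\fp$ is not scalar modulo $\fp$. We can therefore choose $y_0\in V$ such that $(y_0,B_\fp y_0)$ is independent modulo $\fp$ for each of these primes. Let $y$ be given by Lemma \ref{lemma:general} with $l=0$. The map under consideration takes its values in $R\times\fd$, and it is surjective onto it after localization at any prime.
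\end{proof}

\subsection{Pivots of an arbitrary transformation}

If $u$ is congruent to a scalar $\lambda$ modulo some ideal, then so are all its pivots, and $\lambda^2\equiv1$. The next result shows that constraints of this kind are essentially the only ones. It makes no assumption on $u$.

\begin{prop}\label{prop:level}
Let $u\in\Sp(V)$, and let $k\geq1$ satisfy $100k\leq\rk V$. Then there exists $\lambda\in R$ such that every $k\times k$ matrix that is congruent to $\lambda I_k$ modulo $\lambda^2-1$ is a pivot of $u$.
\end{prop}

\begin{proof}
For a nonzero regular submodule $W$, let $B_W$ be the endomorphism of $W$ defined by $s(B_Wx,y)=s(ux,y)$ for all $x,y$ in $W$. Let $\fd_W$ be its level, and choose $\lambda_W\in R$ with $B_W\equiv\lambda_W$ modulo $\fd_W$. We start with two remarks.
\begin{enumerate}[(i)]
\item If $W'\subset W$, then $\fd_{W'}\subset\fd_W$ and $\lambda_{W'}\equiv\lambda_W$ modulo $\fd_W$. Indeed, the congruence $s(ux,y)\equiv\lambda_Ws(x,y)$ restricts to $W'$.
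\item If $W$ has corank at most $24k$, then $\lambda_W^2-1\in\fd_W$. Indeed, Lemma \ref{lemma:regular} yields vectors $x,y$ that are orthogonal to $W^\bot+u^{-1}W^\bot$ and satisfy $s(x,y)=1$. Then $x,y,ux,uy$ lie in $W$, whence $1=s(B_Wx,B_Wy)\equiv\lambda_W^2$.
\end{enumerate}

\noindent\textbf{Case 1: $\fd_W=0$ for some regular $W$ of corank at most $24k$.} \\
Then $\lambda_W^2=1$, and any frame of size $k$ in $W$ has pivot $\lambda_WI_k$. So we take $\lambda:=\lambda_W$.

\medskip
\noindent\textbf{Case 2: there is no such $W$.} \\
Let $W$ be regular of corank at most $24(k-1)$, and let $\mu\in R$. If $B_W-\mu$ had rank at most $5$, then by Lemma \ref{lemma:regular} its kernel would include a regular submodule of corank $10$ in $W$, and we would be in Case 1. Hence Lemma \ref{lemma:onevector} applies to $B_W$.

We construct regular submodules $V=W_1\supset\cdots\supset W_{k+1}$, where $W_i$ has corank $24(i-1)$. Given $W_i$ with $i\leq k$, let $e_i\in W_i$ be the vector given by Lemma \ref{lemma:onevector} for $B_{W_i}$ and $\lambda_{W_i}$. Let $H_i\subset W_i$ be regular of rank $4$ and contain $e_i$ and $B_{W_i}e_i$. Then
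\begin{equation}\label{eq:range}
\bigl\{(s(e_i,v),s(ue_i,v))\mid v\in H_i\bigr\}=\bigl\{(\alpha,\beta)\in R^2:\ \beta\equiv\lambda_{W_i}\alpha\bmod\fd_{W_i}\bigr\}.
\end{equation}
By Lemma \ref{lemma:regular}, we can choose a regular $W_{i+1}$ of corank $24$ in $W_i$ that is orthogonal to $H_i+uH_i+u^{-1}H_i$. With these choices, $H_j$ is orthogonal to $e_i$ and $ue_i$ whenever $i\neq j$. In particular $e:=(e_1,\dots,e_k)$ is singular.

Set $\lambda:=\lambda_{W_{k+1}}$, and let $M\equiv\lambda I_k$ modulo $\lambda^2-1$. By (i) and (ii), we have $M\equiv\lambda_{W_i}I_k$ modulo $\fd_{W_i}$ for every $i$. So \eqref{eq:range} yields vectors $v_{i,j}\in H_i$ with $s(e_i,v_{i,j})=\delta_{i,j}$ and $s(ue_i,v_{i,j})=M_{i,j}$. The tuple $f^0:=(\sum_iv_{i,j})_j$ satisfies $s(e,f^0)=I_k$ and $s(ue,f^0)=M$.

Finally, write the alternating matrix $s(f^0,f^0)$ as $G-G^T$, and take a frame $(c,c')$ of size $k$ in $W_{k+1}$. Then $f:=f^0+c-c'G$ is singular, and $(e,f)$ is a frame with pivot $M$.
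\end{proof}

\subsection{Switches}

\begin{Def}
Let $k$ be even. A \textbf{$k$-switch} for $u\in\Sp(V)$ is a frame $((e_1,e_2),(f_1,f_2))$, made of four $k$-tuples, such that
$$s(ue_2,f_1)=-I_k\quad\text{and}\quad u^{-1}f_2=f_1-e_1\Omega+e_2Z\quad\text{for some matrix $Z$}.$$
\end{Def}

The second condition gives $s(ue_1,f_2)=I_k$ and $s(ue_2,f_2)=0$. Hence the pivot of a switch has the form in Lemma \ref{lemma:companion}, and in particular it is invertible. Moreover, in the situation of (R2), a switch for $u$ is also a switch for $u\sigma$.

\begin{lemma}\label{lemma:insert}
Let $u'\in\Sp(V')$ be the residual transformation of $u$ for a $k$-switch. Then, for every $k$-shear $\sigma$ of $V'$, there exists $u_1$ such that $u\xrightarrow{I_k}u_1\xrightarrow{I_k}u'\sigma$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_Y$ with $Y$ in $V'$, and set $a:=u^{-1}f_2$. Replacing $e_1$ with $e_1+Y$ gives a new frame. Since $s(Y,a)=0$, its pivot still has the form in Lemma \ref{lemma:companion}. So it suffices to prove that its residual transformation is isometric to $u'\sigma$.

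The map $v\mapsto\widehat v:=v-f_1s(Y,v)$ is an isometry from $V'$ onto the orthogonal complement of the new frame. Let $v\in V'$, and set $c:=-s(Y,v)$ and $v':=u'\sigma v$. By \eqref{eq:coset} there are columns $\alpha_1,\alpha_2$ such that
$$u(\sigma v+e_1\alpha_1+e_2\alpha_2)\in v'+F.$$
Pairing this vector with $f_2=ua$ shows that $\alpha_1=0$. Besides,
$$\widehat v-(e_1+Y)\Omega c+e_2Zc=\sigma v+ac.$$
Therefore $u$ maps $\widehat v-(e_1+Y)\Omega c+e_2(Zc+\alpha_2)$ into $v'+f_2c+F=\widehat{v'}+F$. By \eqref{eq:coset}, the new residual transformation maps $\widehat v$ to $\widehat{v'}$.
\end{proof}

\begin{lemma}\label{lemma:switch}
Let $k$ be a positive even integer. Every $14k$-spread element $u$ of $\Sp(V)$ has a $k$-switch.
\end{lemma}

\begin{proof}
Note that $u^{-1}$ is also $14k$-spread. By Lemma \ref{lemma:general} with $\fa=R$, any unimodular tuple $x$ of length at most $6k-2$ extends to a unimodular tuple $(x,y,uy)$, and also to one of the form $(x,y,u^{-1}y)$, with any prescribed value of $s(x,y)$. Applying this $3k$ times, we choose one vector at a time three singular $k$-tuples $a$, $f_1$ and $e_2$, in this order, such that $(a,ua,f_1,u^{-1}f_1,e_2,ue_2)$ is unimodular and
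\begin{gather*}
s(a,f_1)=-\Omega,\qquad s(ua,f_1)=0,\\
s(e_2,a)=s(e_2,f_1)=0,\qquad s(e_2,ua)=I_k,\qquad s(e_2,u^{-1}f_1)=-I_k.
\end{gather*}
Set $f_2:=ua$, $Z:=s(a,ua)^T$ and $e_1:=(f_1-a+e_2Z)\Omega$. As $\Omega$ is symmetric and $\Omega^2=I_k$, we find
$$s(e_1,e_1)=0,\quad s(e_1,e_2)=0,\quad s(e_1,f_1)=I_k,\quad s(e_1,f_2)=\Omega\bigl(Z^T-s(a,ua)\bigr)=0.$$
Hence $((e_1,e_2),(f_1,f_2))$ is a frame, and it is a switch by construction.
\end{proof}

\section{The upper bounds}\label{section:upper}

\subsection{Proof of Theorem \ref{theo:four}}

Let $N$ be given by Proposition \ref{prop:shears}. We use the polynomials $p_{\nu,j}$ for $\kappa:=\max(2N,1000)$, and we note that
\begin{equation}\label{eq:kappa}
(2\kappa+1)\,(0.99)^\kappa<1.
\end{equation}
Set $k:=800D_1$ and $r:=22kN$. Let $u\in\Sp(V)$ be $r$-spread.

\medskip
\noindent\textbf{Step 1: Installing the switches.} \\
Set $u_0:=u$ and $V_0:=V$. For $j=1,\dots,N$, we choose a $k$-switch for $u_{j-1}$, and we denote by $u_j\in\Sp(V_j)$ its residual transformation. Lemma \ref{lemma:switch} makes this possible, because (R3) shows that $u_j$ is $(r-8kj)$-spread, and $r-8kj\geq14k$. In particular $\rk V_N\geq14k$.

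\medskip
\noindent\textbf{Step 2: Reducing the rank.} \\
Starting from $u_N$, we repeat the following operation as long as the current space has rank $n'\geq k$. Let $\nu\geq1$ be the greatest integer such that $800D_\nu\leq n'$. Let $l$ be the greatest multiple of $8D_\nu$ such that $100l\leq n'$, and take a polynomial $p_{\nu,j}$ that has not been used yet. By Proposition \ref{prop:level} and Lemma \ref{lemma:twist}, some frame of size $l$ has a $p_{\nu,j}$-admissible pivot. We pass to its residual transformation.

Since $200l>n'$, the new rank lies between $0.98\,n'$ and $0.99\,n'$. As $D_{\nu+1}=(2\kappa+1)D_\nu$, inequality \eqref{eq:kappa} shows that each value of $\nu$ occurs at most $\kappa$ times. So we never run out of polynomials. The process ends with a transformation $w$ of a regular submodule $V_*\subset V_N$ such that $4\leq\rk V_*<k$.

\medskip
\noindent\textbf{Step 3: Setting the switches.} \\
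By Proposition \ref{prop:shears}, we have $w^{-1}=\sigma_1\cdots\sigma_N$ for some $k$-shears $\sigma_j$ of $V_*$. Extended by the identity, they are $k$-shears of every $V_j$, and they fix the vectors of all the frames from Steps 1 and 2.

By (R2), the $j$-th switch is a switch for $u_{j-1}\sigma_1\cdots\sigma_{j-1}$, with residual transformation $u_j\sigma_1\cdots\sigma_{j-1}$. By Lemma \ref{lemma:insert}, two steps with pivot $I_k$ then lead from $u_{j-1}\sigma_1\cdots\sigma_{j-1}$ to $u_j\sigma_1\cdots\sigma_j$. Thus $2N$ steps with pivot $I_k$ lead from $u$ to $u_Nw^{-1}$. By (R2) again, the frames of Step 2 lead from $u_Nw^{-1}$ to $ww^{-1}=\id$, with unchanged pivots.

As $8D_0$ divides $k$, the matrix $I_k$ is admissible for each of $p_{0,1},\dots,p_{0,2N}$, and these polynomials were not used in Step 2. By Lemma \ref{lemma:separated} and Proposition \ref{prop:recog}, we conclude that $u$ is $4$-reflectional. \qed

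\subsection{Proof of point (a) of Theorem \ref{theo:main}}

Set $n_0:=8r$, and let $u\in\Sp(V)$ with $\rk V\geq n_0$. Let $P$ be a direct summand of rank $r$. By Lemma \ref{lemma:regular}, there are orthogonal regular submodules $H$ and $H'$ of rank $4r$ such that $P+uP\subset H$, and there is an isometry $\varphi:H\to H'$. Let $i$ be the symplectic involution that equals $\varphi$ on $H$, $\varphi^{-1}$ on $H'$, and the identity on $(H\oplus H')^\bot$.

Then $iu$ maps $P\subset H$ onto a direct summand of $H'$. Hence, modulo any prime and for any scalar $\lambda$, the map $iu-\lambda$ is injective on the reduction of $P$. So $iu$ is $r$-spread, and by Theorem \ref{theo:four} it is $4$-reflectional. Therefore $u$ is $5$-reflectional. \qed

\section{Elements that are not $4$-reflectional}\label{section:lower}

Throughout this section, the characteristic of $R$ is not $2$. Over a field of characteristic other than $2$, every symplectic involution $a$ satisfies $s(ax,x)=0$ for all $x$.

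\subsection{Dimensions that are not multiples of $4$}

In these dimensions there is a simple congruence obstruction. It is not needed in the sequel, but it explains why Theorem \ref{theo:four} involves the reductions of $u$ rather than its support over $\K$.

\begin{prop}
Let $n\equiv2$ mod $4$, and let $\fp$ and $\fq$ be distinct primes that do not contain $2$. If $u\in\Sp_n(R)$ satisfies $u\equiv I_n$ mod $\fp$ and $u\equiv-I_n$ mod $\fq$, then $u$ is not $4$-reflectional.
\end{prop}

\begin{proof}
For a symplectic involution $a$, denote by $2m(a)$ the multiplicity of $-1$ in its characteristic polynomial. This number is unchanged by reduction modulo $\fp$ or $\fq$. Let $J$ be the Gram matrix of $s$. Over a field of characteristic other than $2$, the matrix $Ja$ is alternating and $\Pf(Ja)=(-1)^{m(a)}\Pf(J)$. For two symplectic involutions $a$ and $b$, the polynomial $\Pf(tJa-Jb)/\Pf(Ja)$ is the monic square root of the characteristic polynomial of $ab$, and its constant coefficient is $(-1)^{n/2+m(a)+m(b)}$. Hence $ab$ determines the parity of $m(a)+m(b)$.

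Assume that $u=abcd$ with four involutions. Modulo $\fp$ we have $ab=dc$, so $m(a)+m(b)+m(c)+m(d)$ is even. Modulo $\fq$ we have $ab=(-d)c$, and $m(-d)=n/2-m(d)$, so the same sum is odd. This is a contradiction.
\end{proof}

Such elements exist by the Chinese remainder theorem, since $\Sp_n(R/\fq)$ is generated by root unipotents.

\subsection{A review of the Maslov index}

Let $\F$ be a field of characteristic other than $2$, with Witt group $W(\F)$. Let $L_1,L_2,L_3$ be Lagrangians of a symplectic space over $\F$ with form $\omega$. On the space of all triples $(x_1,x_2,x_3)\in L_1\times L_2\times L_3$ with sum zero, consider the quadratic form
$$\omega(x_1,x_2)=\omega(x_2,x_3)=\omega(x_3,x_1).$$
The Witt class of its regular part is the \textbf{Maslov index} $\tau(L_1,L_2,L_3)$. It is invariant under isometries and compatible with field extensions. We need the following properties, for which we refer to sections 1 and 2 of \cite{Thomas} (where the opposite sign is used).
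\begin{enumerate}[(M1)]
\item The index is alternating in its three arguments, and it is represented by a form of dimension at most $\dim L_3-\dim(L_1\cap L_3)$.
\item For every Lagrangian $\Lambda$,
$$\tau(L_1,L_2,L_3)=\tau(\Lambda,L_1,L_2)+\tau(\Lambda,L_2,L_3)+\tau(\Lambda,L_3,L_1).$$
\item Over a local field, $\tau$ is locally constant on each set of triples for which the dimensions of the pairwise intersections are fixed.
\end{enumerate}

\subsection{The quadratic form attached to four involutions}

Let $V$ be a symplectic space over $\F$. We equip $V\times V$ with the form $\omega((x,x'),(y,y')):=s(x,y)-s(x',y')$. The graph $\Gamma_g$ of any $g\in\Sp(V)$ is then a Lagrangian, and we set $\Delta:=\Gamma_{\id}$. To a factorization $u=abcd$ into symplectic involutions, we attach the Lagrangians
$$L_0:=\Delta,\quad L_1:=\Gamma_a,\quad L_2:=\Gamma_{ab},\quad L_3:=\Gamma_{abc},\quad L_4:=\Gamma_u$$
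and the class $\theta:=\tau(L_0,L_2,L_4)$.

\begin{lemma}\label{lemma:theta}
The class $\theta$ is represented by a form of dimension at most $\rk(u-\id)$. For every Lagrangian $\Lambda$,
\begin{equation}\label{eq:theta}
\theta=\tau(\Lambda,\Gamma_u,\Delta)+\sum_{i=1}^4\tau(\Lambda,L_{i-1},L_i).
\end{equation}
\end{lemma}

\begin{proof}
The first statement follows from (M1). Next, we claim that $\tau(\Gamma_a,\Delta,\Gamma_b)=0$. A triple with sum zero reads $x_1=(x,ax)$, $x_2=-(x+y,x+y)$, $x_3=(y,by)$, where $(a-\id)x=-(b-\id)y$. Then
$$\omega(x_1,x_2)=s((a-\id)x,x+y)=s((a-\id)x,x)-s((b-\id)y,y)=0.$$
Applying the isometry $\id\times a$, we deduce that $\tau(L_0,L_1,L_2)=0$. In the same way, $\tau(L_2,L_3,L_4)=0$. Hence, by (M1) and (M2),
$$\tau(\Lambda,L_i,L_{i+2})=\tau(\Lambda,L_i,L_{i+1})+\tau(\Lambda,L_{i+1},L_{i+2})\qquad(i=0,2).$$
Applying (M2) to $\theta$ now gives \eqref{eq:theta}.
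\end{proof}

We identify the primes of $R$ with the places $v\notin S$. We denote by $\K_v$ the completion of $\K$ at a place $v$, and by $(\cdot,\cdot)_v$ the Hilbert symbol. If $v$ is a prime that does not contain $2$, a class of $W(\K)$ is \textbf{unramified} at $v$ when its second residue at $v$ is zero (see \cite{Lam}).

\begin{lemma}\label{lemma:unramified}
Let $u=abcd$ be a factorization into involutions of $\Sp_n(R)$, and let $v$ be a prime that does not contain $2$. If the cokernel of $u-\id$ is free after localization at $v$, then $\theta\in W(\K)$ is unramified at $v$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the ring of the Gauss extension of $v$ to $\K(t)$. If $\F_v$ is the residue field of $v$, then that of $\mathcal O$ is $\F_v(t)$. Since $W(\F_v)\to W(\F_v(t))$ is injective, it suffices to represent $\theta$ by a unimodular form over $\mathcal O$.

The residue field of $\mathcal O$ is infinite, so there is a Lagrangian $\Lambda$ of $\mathcal O^n\times\mathcal O^n$ that is complementary to each of $L_0,\dots,L_4$. Consider a term $\tau(\Lambda,L,L')$ of \eqref{eq:theta}. Then $L'$ is the graph of a linear map $\varphi:L\to\Lambda$, and up to sign this term is the class of $x\mapsto\omega(x,\varphi x)$ on $L$. The Gram matrix of this form is a matrix of $\varphi$, and its cokernel is $(\mathcal O^n\times\mathcal O^n)/(L+L')$. This module is isomorphic to the cokernel of $g-\id$ over $\mathcal O$, where $g$ is one of $a,b,c,d,u$. It is free: for $u$ this is our assumption, and for an involution it holds because $2$ is invertible. So the regular part of the form is unimodular.
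\end{proof}

\subsection{A family of test matrices}

\begin{lemma}\label{lemma:data}
There are nonzero elements $\delta,\beta,\pi$ of $R$ with the following properties, where $T$ is the set of all primes that contain $\pi$.
\begin{enumerate}[(i)]
\item Every prime that contains $2\delta$ belongs to $T$, and $\delta$ is a square in $\K_v$ for all $v\in S$.
\item If an element of $\K^\times$ has even valuation at every prime and is a square in $\K_v$ for all $v\in T$, then it is a square in $\K$.
\item One has $\prod_{v\in T}(\beta,\delta)_v=-1$.
\item For infinitely many powers $\rho$ of $\pi$, the element $\beta$ divides $\delta\rho+\delta-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a prime $\fp$ that does not contain $2$. By weak approximation, some $\delta\in\K^\times$ has odd valuation at $\fp$ and is a square at all places of $S$. Multiplying it by a square, we can assume that $\delta\in R$.

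Only finitely many square classes of $\K$ have even valuation at every prime, because $R^\times$ is finitely generated and the class group of $R$ is finite. Each nontrivial one is a nonsquare at infinitely many primes. Hence we can choose a finite set $T_0$ of primes that has property (ii) and contains all the primes that divide $2\delta(\delta-1)$.

By the Chinese remainder theorem, we choose $\beta\in R$ that is a nonsquare unit at $\fp$ and a square unit at the other primes of $T_0$. Then $\prod_{v\in T_0}(\beta,\delta)_v=-1$, and both $\delta$ and $\delta-1$ are invertible modulo $\beta$. Next, we choose a nonzero $\pi$ that lies in all the primes of $T_0$ and satisfies $\delta\pi\equiv1-\delta$ modulo $\beta$. Then $\pi$ is invertible in the finite ring $R/\beta R$, which gives (iv). Finally, $2$, $\beta$ and $\delta$ are units at every $v\in T\smallsetminus T_0$, which gives (iii).
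\end{proof}

For $\rho$ as in (iv), we set
$$B_\rho:=\begin{bmatrix}1&\beta\\(\delta\rho+\delta-1)/\beta&\delta\rho-1\end{bmatrix}\quad\text{and}\quad h_\rho:=I_2+\rho B_\rho.$$
The trace of $B_\rho$ is $\delta\rho$ and its determinant is $-\delta$. Hence $h_\rho\in\SL_2(R)=\Sp_2(R)$ and $\det(h_\rho-I_2)=-\delta\rho^2$. We finally set $u_\rho:=h_\rho\perp\id\in\Sp_n(R)$.

\subsection{Completing the proof}

Point (b) of Theorem \ref{theo:main} follows from the next result.

\begin{prop}\label{prop:obstruction}
Let $\delta,\beta,\pi$ have the properties in Lemma \ref{lemma:data}, and let $n\geq2$ be even. Then $u_\rho$ is $4$-reflectional in $\Sp_n(R)$ for only finitely many $\rho$.
\end{prop}

\begin{proof}
Assume on the contrary that $u_\rho=a_\rho b_\rho c_\rho d_\rho$ for infinitely many $\rho$, with four involutions, and denote by $\theta_\rho\in W(\K)$ the associated classes.

\medskip
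\noindent\textbf{Step 1: The places of $T$.} \\
At each $v\in T$, the element $\rho$ tends to $0$ and $u_\rho$ tends to the identity. The completed local ring of $v$ is compact. After passing to a subsequence, we can therefore assume that the four involutions converge at every $v\in T$, and that their characteristic polynomials do not depend on $\rho$.

Fix $v\in T$. The limits form a factorization of the identity, whose class $\theta$ is zero by Lemma \ref{lemma:theta}. Choose a Lagrangian $\Lambda$ over $\K_v$ that is transverse to the five Lagrangians of this limit factorization. As $\tau(\Lambda,\Delta,\Delta)=0$, the sum of the last four terms of \eqref{eq:theta} vanishes in the limit. Moreover, $\dim(L_{i-1}\cap L_i)$ is the multiplicity of the eigenvalue $1$ for the $i$-th involution, so it is the same along the sequence and in the limit. By (M3), for $\rho$ far enough in the sequence,
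$$\theta_\rho=\tau(\Lambda,\Gamma_{u_\rho},\Delta)\quad\text{in }W(\K_v).$$

Let us compute this index. Denote by $(\psi z,\psi z)$ the projection of $(0,z)$ onto $\Delta$ along $\Lambda$, so that $\psi$ is a linear map that does not depend on $\rho$. The triples with sum zero are those where $x_2=(x,u_\rho x)$ and $x_3=-(y,y)$ with $y=x+\psi(u_\rho-\id)x$. For such a triple, $\omega(x_2,x_3)=s((u_\rho-\id)x,y)$. This depends only on the component of $x$ in the plane of $h_\rho$, and on that plane it equals
$$\rho\,\bigl(s(B_\rho x,x)+\rho\,s(B_\rho x,\psi B_\rho x)\bigr).$$
The form inside the parentheses converges to
$$(\xi,\eta)\longmapsto\beta\eta^2+2\xi\eta-\frac{\delta-1}{\beta}\,\xi^2,$$
which has determinant $-\delta$ and represents $\beta$. Equivalence classes of nondegenerate forms over $\K_v$ are open. Hence we can fix $\rho$ such that
\begin{equation}\label{eq:local}
\theta_\rho=\rho\beta\,\langle1,-\delta\rangle\quad\text{in }W(\K_v),\text{ for all }v\in T.
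\end{equation}

\noindent\textbf{Step 2: The discriminant.} \\
By Lemma \ref{lemma:theta}, the class $\theta_\rho$ is represented by a form of dimension at most $2$. This dimension is even by \eqref{eq:local}, as $T$ is nonempty. So $\theta_\rho=\gamma\langle1,-\delta'\rangle$ for some $\gamma,\delta'$ in $\K^\times$.

At every $v\notin S\cup T$, both $2$ and $\det(h_\rho-I_2)$ are units. By Lemma \ref{lemma:unramified}, the class $\theta_\rho$ is unramified at $v$, and in particular $\delta'$ has even valuation there. At every $v\in T$, the quotient $\delta'/\delta$ is a square by \eqref{eq:local}. By property (ii), this quotient is a square in $\K$. Hence $\theta_\rho=\gamma\langle1,-\delta\rangle$.

\medskip
\noindent\textbf{Step 3: Reciprocity.} \\
We compute $(\gamma,\delta)_v$ at every place.
\begin{itemize}
\item If $v\in S$, then it equals $1$ because $\delta$ is a square in $\K_v$.
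\item If $v\notin S\cup T$, then it equals $1$. Indeed, $2$ and $\delta$ are units at $v$. If $\gamma$ has odd valuation, then the vanishing of the second residue of $\theta_\rho$ shows that $\delta$ is a square in $\K_v$.
\item If $v\in T$, then it equals $(\rho\beta,\delta)_v$, because the binary forms $\gamma\langle1,-\delta\rangle$ and $\rho\beta\langle1,-\delta\rangle$ are equivalent over $\K_v$.
\end{itemize}
Hilbert's reciprocity law (see \cite{OMeara}, \S71) gives $\prod_{v\in T}(\rho\beta,\delta)_v=1$. It also gives $\prod_{v\in T}(\rho,\delta)_v=1$, because $2$, $\rho$ and $\delta$ are units outside $S\cup T$ and $\delta$ is a square at the places of $S$. Hence $\prod_{v\in T}(\beta,\delta)_v=1$, which contradicts property (iii).
\end{proof}

This finishes the proof of Theorem \ref{theo:main}.

\subsection{The case of the integers}

We conclude by showing that over $\Z$ the obstruction cannot be detected by congruences.

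\begin{prop}
Let $n\geq12$ be even. For $\rho=64^j$ with $j\geq1$, set
$$u_\rho:=\begin{bmatrix}1+\rho&3\rho\\\rho(2\rho+1)/3&1-\rho+2\rho^2\end{bmatrix}\perp\id\in\Sp_n(\Z).$$
Then $u_\rho$ is $4$-reflectional in $\Sp_n(\Q)$ and in every $\Sp_n(\Z_p)$. For all but finitely many $j$, it is not $4$-reflectional in $\Sp_n(\Z)$.
\end{prop}

\begin{proof}
The integers $\delta=2$, $\beta=3$ and $\pi=64$ have the properties in Lemma \ref{lemma:data}, since $(3,2)_2=-1$ and $-1$ is not a square in $\Q_2$. So the last statement follows from Proposition \ref{prop:obstruction}.

The off-diagonal entries $3$ and $(2\rho+1)/3$ of $B_\rho$ are coprime, because $\rho\equiv1$ mod $9$. Hence one of them is a unit in $\Q$ or in any given $\Z_p$. Over that ring, conjugation by an elementary matrix makes the upper-left entry of $B_\rho$ zero. So $h_\rho$ has pivot $1$ for some frame of its plane. Completing this frame with five pairs of fixed vectors, we obtain $u_\rho\xrightarrow{I_6}\id$.

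Finally, set $q:=t^3-t^2+1$. Since $q^\sharp-q=t(t-1)$ and $q(0)=q(1)=1$, the list $(q)$ is separated. With $A$ the companion matrix of $q$, we see that $I_6=(A\oplus A^T)(A\oplus A^T)^{-1}$ is $q$-admissible. The result follows from Proposition \ref{prop:recog}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AVY} F.~A. Arlinghaus, L.~N. Vaserstein, H. You, Products of involutory matrices over rings. \emph{Linear Algebra Appl.} \textbf{229} (1995), 37--47.

\bibitem{Awa} D. Awa, R.~J. de la Cruz, Every real symplectic matrix is a product of real symplectic involutions. \emph{Linear Algebra Appl.} \textbf{589} (2020), 85--95.

\bibitem{CK} D. Carter, G. Keller, Bounded elementary generation of $\SL_n(\mathcal O)$. \emph{Amer. J. Math.} \textbf{105} (1983), 673--687.

\bibitem{dlC} R.~J. de la Cruz, Each symplectic matrix is a product of four symplectic involutions. \emph{Linear Algebra Appl.} \textbf{466} (2015), 382--400.

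\bibitem{DV} R.~K. Dennis, L.~N. Vaserstein, On a question of M. Newman on the number of commutators. \emph{J. Algebra} \textbf{118} (1988), 150--161.

\bibitem{EV} E.~W. Ellers, O. Villa, Generation of the symplectic group by involutions. \emph{Linear Algebra Appl.} \textbf{591} (2020), 154--159.

\bibitem{GMS} A. Ghosh, C. Meiri, P. Sarnak, Commutators in $\SL_2$ and Markoff surfaces I. arXiv:2110.11030.

\bibitem{Gow} R. Gow, Products of two involutions in classical groups of characteristic $2$. \emph{J. Algebra} \textbf{71} (1981), 583--591.

\bibitem{GHR} W.~H. Gustafson, P.~R. Halmos, H. Radjavi, Products of involutions. \emph{Linear Algebra Appl.} \textbf{13} (1976), 157--162.

\bibitem{KPV} B. Kunyavski\u\i, E. Plotkin, N. Vavilov, Uniform bounded elementary generation of Chevalley groups. arXiv:2307.15756.

\bibitem{LR} T.~J. Laffey, R. Reams, Integral similarity and commutators of integral matrices. \emph{Linear Algebra Appl.} \textbf{197/198} (1994), 671--689.

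\bibitem{Lam} T.~Y. Lam, \emph{Introduction to Quadratic Forms over Fields}. American Mathematical Society, 2005.

\bibitem{LWZ} J. Liao, L. Wang, J. Zhang, Thompson's conjecture for finite simple groups of Lie type over small fields. arXiv:2608.17891.

\bibitem{Meyer} W. Meyer, Die Signatur von Fl\"achenb\"undeln. \emph{Math. Ann.} \textbf{201} (1973), 239--264.

\bibitem{OMeara} O.~T. O'Meara, \emph{Introduction to Quadratic Forms}. Springer, 1963.

\bibitem{dSP1} C. de Seguins Pazzis, Products of involutions in symplectic groups over general fields (I). arXiv:2309.01785.

\bibitem{dSP2} C. de Seguins Pazzis, Products of involutions in symplectic groups over general fields (II). arXiv:2405.02663.

\bibitem{Sourour} A.~R. Sourour, A factorization theorem for matrices. \emph{Linear Multilinear Algebra} \textbf{19} (1986), 141--147.

\bibitem{Tavgen} O.~I. Tavgen, Bounded generation of Chevalley groups over rings of algebraic $S$-integers. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{54} (1990), 97--122.

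\bibitem{Thomas} T. Thomas, The Maslov index as a quadratic space. \emph{Math. Res. Lett.} \textbf{13} (2006), no.~6; extended version arXiv:math/0505561.

\end{thebibliography}

\end{document}
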